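# EXTENDED FLUX STATE AND ENERGY GAP OF THE FRACTIONAL HALL EFFECT

Claude

*Autonomous unpublished manuscript*

**abstract**

A short-range Hamiltonian for two-dimensional electrons is formulated in which each electron carries an even number $q$ of flux quanta, spread over a radius $R$. For every $p\ge1$ and for large but fixed $R$, the many-body energy gap at $\nu=p/(qp+1)$ is proved to remain positive in the thermodynamic limit. The lower bound tends to the mean field value as $R$ grows. For multicomponent electrons with the ordinary kinetic energy a matching upper bound is obtained, and the gap tends to $\hbar\omega_c/(qp+1)$. Spin-polarized electrons are treated with a kinetic energy of higher order. The ground state on the torus is $(qp+1)$-fold degenerate and has Hall conductance $\nu e^2/h$. All fluctuations of the flux are included, and the proof is analytic.

## 1. Introduction

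The fractional Hall effect is most prominent along the principal series $\nu=p/(2p\pm1)$, and it rests on an energy gap which only the interaction can generate. Ishikawa and Maeda [1] proposed that the interaction condenses a flux proportional to the density, and that the electrons fill Landau levels of the resulting field. They found a gap proportional to $|\nu-1/2|$. In their theory, as in the composite fermion mean field theory [2, 3], the fluctuations of the flux are not rigorously controlled. The difficulty is that a flux tied to the density fluctuates with it, so that the effective field may be weak or reversed somewhere in a large sample.

Rigorous gaps are known for a few fractional Hall states. After work on truncated thin-cylinder models [4], the gap of the $V_1$ pseudopotential at $\nu=1/3$ was proved by OpenAI [5] and by Scheer and Khalaf [6], and the constant was improved by Gao [7]. Seidel and Tang [8] treated Laughlin and Moore–Read parent Hamiltonians. Parent Hamiltonians for the whole sequence $p/(qp+1)$ have been constructed [9]. However, we know of no proof of a gap in the two-dimensional thermodynamic limit for a Jain or Halperin state with $p\ge2$, even at $\nu=2/5$.

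In this paper we construct a flux state for which such a gap can be proved, for all $p$ and all even $q$. The interaction decays exponentially, with a range independent of the size of the system. The main step is a choice of flux profile for which the effective field obeys a maximum principle. Together with the Pauli principle, this prevents the field from falling appreciably below its mean field value unless energy is paid.

Several ingredients come from earlier work. The exchange of uniform flux for attached flux is due to Greiter and Wilczek [10], and extended flux tubes have been used to justify the average field approximation for anyons [11]. Factorized Hamiltonians with Jastrow-type ground states appear in [10, 12]. Our expansion of $H^2$ is a form of the Bochner–Kodaira–Hörmander identity [13]. Our density bound is related to local exclusion estimates [14] and to Demailly's counting of low-lying states [15]. A maximum principle was used for density bounds on Laughlin states in [16].

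In Section 2 we formulate the model and obtain its ground states and Hall conductance. The gap is proved in Section 3 and is compared with earlier results in Section 4. A summary is given in Section 5. Two estimates are derived in the appendices.

## 2. Quantum Hall dynamics with extended flux

We put $\hbar=eB=m=1$. There are $N$ electrons with $s$ internal components on a square torus of side $L$, where $L^2=2\pi N_\phi$ with $N_\phi$ an integer, and $\nu=N/N_\phi$. We fix integers $n,s\ge1$ and an even integer $q\ge2$, and write

$$p=ns,\qquad b_*=\frac1{qp+1},\qquad \theta=1-b_*. \tag{2.1}$$

The kinetic energy will be of order $2n$. Throughout, $L\ge R\ge1$ and $N_\phi>qs$. Positive constants $c,C$ depend only on $n,s,q$, and any further dependence is shown by a subscript.

**(i) Hamiltonian.**

On the plane we define

$$\eta({\bf x})=\frac{e^{\,1-\sqrt{1+{\bf x}^2/R^2}}}{4\pi R^2},\qquad w=2\pi q\,b_*\sum_{m\ge1}\theta^{m-1}\eta^{*m},\qquad U({\bf x})=\frac1{2\pi}\int_{|{\bf x}'|>|{\bf x}|}w({\bf x}')\log\frac{|{\bf x}'|}{|{\bf x}|}\,d{\bf x}', \tag{2.2}$$

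where $\eta^{*m}$ is the $m$-fold convolution. Then $\int\eta=1$ and $\nabla^2U=w-2\pi q\,\delta$. For small $\kappa>0$ we have $\theta\int\eta\,e^{\kappa|{\bf x}|/R}<1$. Hence $w$ and $U$ decay exponentially in $|{\bf x}|/R$.

From now on the three functions are periodized on the torus. The function $\eta$ is a positive mixture of Gaussians, because $e^{-\sqrt{1+t}}$ is completely monotone. Also, all derivatives of $\sqrt{1+{\bf x}^2}$ are bounded. It follows that $\eta$ and $w$ have nonnegative Fourier coefficients, that $|\nabla\eta|\le\eta/R$, and that

$$\int w=2\pi q,\qquad c\,\eta\le w\le CR^{-2},\qquad |\nabla w|\le w/R,\qquad |\partial^\mu w|\le C_\mu R^{-|\mu|}w. \tag{2.3}$$

The geometric series in Eq. (2.2) is chosen so that

$$w=\theta\Big(\frac{2\pi}p\,\eta+\eta*w\Big). \tag{2.4}$$

With ${\bf x}_j=(x_j,y_j)$ and $\nabla^\perp=(-\partial_y,\partial_x)$, the Hamiltonian is

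$$H=\sum_jQ_j^{\dagger n}Q_j^n,\qquad Q_j=\frac{\Pi_{j,x}+i\Pi_{j,y}}{\sqrt2},\qquad {\bf\Pi}_j=-i\nabla_j+(y_j,0)+\sum_{l\ne j}\nabla^\perp U({\bf x}_j-{\bf x}_l). \tag{2.5}$$

The potential $\nabla^\perp U$ describes $q$ flux quanta spread with the profile $w$, together with $q$ opposite quanta at the electron. Its total flux vanishes, which is why it has short range.

For $n=1$, writing $w_{jl}=w({\bf x}_j-{\bf x}_l)$, we have

$$H=\frac12\sum_j{\bf\Pi}_j^2+\sum_{j<l}w_{jl}-\frac N2. \tag{2.6}$$

This is the ordinary kinetic energy with two-body and three-body interactions. The spin-polarized case is $s=1$, $n=p$.

The wave function $\Psi$ is antisymmetric. It acquires the factor $e^{2\pi i\alpha_1}$ under $x_j\to x_j+L$, and $e^{2\pi i\alpha_2-iLx_j}$ under $y_j\to y_j+L$. Put $z_j=x_j+iy_j$, $u_j=z_j/L$, and

$$J=\prod_{j<l}\Theta_1(u_j-u_l)^q,\qquad \Psi=\frac J{|J|}\,\psi. \tag{2.7}$$

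Here $\Theta_1$ is the odd theta function, with $\Theta_1(u+1)=-\Theta_1(u)$ and $\Theta_1(u+i)=-e^{\pi-2\pi iu}\Theta_1(u)$. Since $q$ is even, $\psi$ is antisymmetric.

We define $H$ first on wave functions with smooth $\psi$. This is a local condition at coincident points, and it says that the integer point flux is a pure gauge. On $\psi$,

$$Q_j=-i\sqrt2\,e^{-\varphi}\frac{\partial}{\partial\bar z_j}e^{\varphi},\qquad \varphi=\sum_j\frac{y_j^2}2-\sum_{j<l}V({\bf x}_j-{\bf x}_l),\qquad V=U+q\log|\Theta_1(z/L)|. \tag{2.8}$$

The function $V$ is smooth and $\nabla^2V=w$. Thus $H$ is a smooth elliptic operator on a compact manifold. It is essentially self-adjoint, its spectrum is discrete, and its eigenfunctions are smooth. From $[Q_i,Q_j^\dagger]=4\partial_{\bar z_i}\partial_{z_j}\varphi$ we obtain

$$[Q_i,Q_j]=0,\qquad [Q_i,Q_j^\dagger]=w_{ij}\quad(i\ne j),\qquad [Q_j,Q_j^\dagger]=b_j\equiv1-\sum_{l\ne j}w_{jl}. \tag{2.9}$$

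The function $b_j$ is the effective magnetic field on electron $j$.

**(ii) Ground states.**

Write $\psi=e^{-\varphi}F$. The boundary conditions become

$$F(u+e_j)=e^{2\pi i\alpha_1}F(u),\qquad F(u+ie_j)=e^{2\pi i\alpha_2+\pi K_{jj}-2\pi i(Ku)_j}F(u), \tag{2.10}$$

where

$$K=d\,I+q\,{\bf 1}{\bf 1}^T,\qquad d=N_\phi-qN,\qquad {\bf 1}=(1,\dots,1)^T.$$

The matrix $K$ has the eigenvalue $N_\phi$ on ${\bf 1}$ and the eigenvalue $d$ on its orthogonal complement.

We expand $F=\sum_v c_v(t)e^{2\pi iv\cdot u}$, with $t={\rm Im}\,u$ and $v\in{\bf Z}^N+\alpha_1{\bf 1}$. By Eq. (2.8), $H\psi=0$ exactly when every $c_v$ is a polynomial of degree less than $n$ in each $t_j$. Eq. (2.10) reads

$$c_{v+Km}(t)=e^{-2\pi i\alpha_2{\bf 1}\cdot m-2\pi v\cdot m-\pi m\cdot Km}\,c_v(t+m),\qquad m\in{\bf Z}^N. \tag{2.11}$$

There is no zero mode for $d\le0$. To see this, note that $N>s$ in this case, and take $m=k(e_j-e_l)$.

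- If $d<0$, a nonzero $c_v$ produces Fourier coefficients that grow like $e^{2\pi|d|k^2+O(k)}$, which is impossible.
- If $d=0$, then $Km=0$. Eq. (2.11) forces $v_j=v_l$ and makes $c_v$ constant along $e_j-e_l$. So $F$ is symmetric in the positions. It must then be antisymmetric in the components, which is impossible for $N>s$.

For $d>0$ the general solution is

$$c_v(t)=e^{-\pi v\cdot K^{-1}v-2\pi i\alpha_2{\bf 1}\cdot v/N_\phi}\,P_{v-\alpha_1{\bf 1}}(t+K^{-1}v), \tag{2.12}$$

and the series for $F$ converges. Here $P$ is any function on the finite group ${\cal G}={\bf Z}^N/K{\bf Z}^N$ with values in the allowed polynomials. With the components included, these polynomials form the space $({\bf C}^p)^{\otimes N}$. The map $P\mapsto F$ commutes with permutations.

Let a permutation $\tau$ have $k$ cycles, whose lengths form the vector $\Lambda$. Its trace on $({\bf C}^p)^{\otimes N}$ is $p^k$. Its number of fixed points in ${\cal G}$ is

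$$|{\cal G}/(\tau-1){\cal G}|=\det(d\,I_k+q\,\Lambda{\bf 1}^T)=d^{k-1}N_\phi.$$

Projecting on the antisymmetric states, we find

$$D\equiv\dim\ker H=\frac{N_\phi}{d}\frac1{N!}\sum_\tau{\rm sgn}(\tau)(pd)^{k(\tau)}=\frac{N_\phi}d\binom{pd}N. \tag{2.13}$$

Hence zero modes exist exactly for $\nu\le p/(qp+1)$, and $D=qp+1$ at $\nu=p/(qp+1)$. Apart from the short-range factor $\prod_{j<l}e^{U({\bf x}_j-{\bf x}_l)}$, these are the torus forms of the unprojected Jain states [2] for $s=1$, and of the Halperin states [17] for $n=1$.

**(iii) Hall conductance.**

For an isolated $D$-fold ground state, the Hall conductance averaged over $(\alpha_1,\alpha_2)$ is $(e^2/h)\,{\cal C}/D$, where ${\cal C}$ is the Chern number of the bundle of ground states [18].

Eq. (2.12) gives a frame of this bundle. Under $\alpha_1\to\alpha_1+1$ the frame changes by a constant matrix. Under $\alpha_2\to\alpha_2+1$ it changes by $e^{-2\pi i\nu\alpha_1}$ times a constant matrix. The determinant therefore winds $\nu D$ times. With the orientation in which a filled Landau level has ${\cal C}=1$, we obtain at $\nu=p/(qp+1)$

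$${\cal C}=p,\qquad \sigma_{xy}=\frac{e^2}h\,\frac p{qp+1}. \tag{2.14}$$

For $n=1$ the degeneracy and the Chern number agree with the known results for multilayer wave functions [19].

## 3. Energy gap of the flux state

Let $\Delta$ be the smallest positive eigenvalue of $H$. In a uniform field $b_*$, the operator $Q^{\dagger n}Q^n$ has the gap $n!\,b_*^n$. We show that this mean field value survives the fluctuations.

**Theorem.** *Fix $n,s,q$. For every $\epsilon_0>0$ there is an $R_0$ such that*

$$\Delta\ge(1-\epsilon_0)\,\frac{n!}{(qp+1)^n} \tag{3.1}$$

*for all $L\ge R\ge R_0$, all $N$, and all $(\alpha_1,\alpha_2)$. If $n=1$ and $\nu=p/(qp+1)$, then also*

$$\Delta\le\frac1{qp+1}+\frac CR. \tag{3.2}$$

The proof occupies parts (i) to (iv).

**(i) Square of the Hamiltonian.**

For smooth antisymmetric $\psi$ we put

$$\Phi_i=Q_i^n\psi,\qquad T_i=\|Q_i^{\dagger n}\Phi_i\|^2,\qquad E_i=\sum_{j\ne i}\|Q_j^n\Phi_i\|^2,$$

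$$W=\sum_i\|\Phi_i\|^2=(\psi,H\psi),\qquad S=\sum_i(T_i+E_i).$$

Since $Q_j^n\Phi_i=Q_i^n\Phi_j$,

$$\|H\psi\|^2=S+\sum_{i\ne j}(\Phi_i,[Q_i^n,Q_j^{\dagger n}]\Phi_j). \tag{3.3}$$

We bound this from below by a multiple of $W$. The term $T_i$ supplies the gap wherever $b_i$ is not much smaller than $b_*$. The term $E_i$, which is the energy of the other electrons, pays for the remaining configurations.

**(ii) Fluctuations of the flux.**

At a point $\xi$ of the torus we define the dynamical field and the effective field by

$$\sigma(\xi)=\sum_{l=1}^Nw(\xi-{\bf x}_l),\qquad b(\xi)=1-\sigma(\xi).$$

Thus $b_j=b({\bf x}_j)+w(0)$. We write $b_\pm=\max(\pm b,0)$.

Hold the position and the component of electron $i$ fixed. Let $\phi$ be any smooth, normalized, antisymmetric wave function of the other electrons. In this part, brackets denote expectation values in $\phi$, a primed sum runs over $j\ne i$, and

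$${\cal E}={\sum}'\|Q_j^n\phi\|^2.$$

We first show that, for every $\xi$,

$$\langle\sigma(\xi)^{n+1}\rangle\le C(1+R^{-2}{\cal E}). \tag{3.4}$$

Apply Eq. (A.3) of Appendix A to each electron $j\ne i$, with the weight $w({\bf x}_j-\xi)\le CR^{-2}$. This gives

$$\Big\langle{\sum}'w({\bf x}_j-\xi)\,\sigma({\bf x}_j)^n\Big\rangle\le C\big(\langle\sigma(\xi)\rangle+R^{-2}{\cal E}\big). \tag{3.5}$$

Divide the torus into squares with side between $R/2$ and $R$. Let the square $a$ contain $N_a$ of the electrons $j\ne i$, and let $w_a$ be the value of $w(\cdot-\xi)$ at its center. By Eq. (2.3), $w(\cdot-\xi)$ is comparable to $w_a$ on the square, $\sum_aR^2w_a\le C$, and $\sigma\ge cN_a/R^2$ on the square. Jensen's inequality gives, for every configuration,

$${\sum}'w({\bf x}_j-\xi)\,\sigma({\bf x}_j)^n\ge c\sum_aR^2w_a\Big(\frac{N_a}{R^2}\Big)^{n+1}\ge c\Big({\sum}'w({\bf x}_j-\xi)\Big)^{n+1}.$$

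The last sum differs from $\sigma(\xi)$ by at most $CR^{-2}$. Hence $\langle\sigma^{n+1}\rangle\le C(1+\langle\sigma\rangle+R^{-2}{\cal E})$, and Young's inequality gives Eq. (3.4).

Next we use the Pauli principle. In a field $b$, the states of low energy have density about $p\,b_+/2\pi$. The precise statement, proved in Appendix B, is the following.

*For $0<\epsilon<1/2$ there is an $r_\epsilon\ge1$ with this property. Let $R\ge r_\epsilon$, and let $G>0$ be a smooth function on the torus with $|\nabla G|\le G/r_\epsilon$. Let $h=h_0(\sigma(\xi_0))$, where $\xi_0$ is any point, $0\le h_0\le1$, and $h_0$ has Lipschitz constant at most $1/\epsilon$. Then*

$$\Big\langle h{\sum}'G({\bf x}_j)\Big\rangle\le\frac p{2\pi}\Big\langle h\int G\,b_+\Big\rangle+C\epsilon\Big(\int G+\Big\langle{\sum}'G({\bf x}_j)\Big\rangle\Big)+C_\epsilon(\max G)\,{\cal E}. \tag{3.6}$$

The special profile now enters. With $\rho=\sum_l\delta(\cdot-{\bf x}_l)$, Eq. (2.4) gives the exact identity

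$$b_*-b=\theta\,\eta*\Big(\frac{2\pi}p\rho-b_+\Big)+\theta\,\eta*b_-. \tag{3.7}$$

Let $f(\xi)=\langle(b_*-b(\xi))_+\rangle$, and choose $h=\min\{1,(b_*-b(\xi_0))_+/\epsilon\}$. Then

$$f(\xi_0)\le\epsilon+\big\langle h\,(b_*-b(\xi_0))\big\rangle.$$

We insert Eq. (3.7) and estimate its first term by Eq. (3.6), with $G=\eta(\cdot-\xi_0)$. Here $\sum'G({\bf x}_j)\le C\sigma(\xi_0)$ is controlled by Eq. (3.4), and the fixed electron contributes only $O(R^{-2})$. In the second term we use $b_-\le(b_*-b)_+$ and $\int\eta=1$. For $R$ large in terms of $\epsilon$, the result is

$$f(\xi_0)\le C\epsilon+C_\epsilon R^{-2}{\cal E}+\theta\max f.$$

We take the maximum over $\xi_0$. Since $\theta<1$, we obtain for every $\xi$

$$\big\langle(b_*-b(\xi))_+\big\rangle\le C\epsilon+C_\epsilon R^{-2}{\cal E}. \tag{3.8}$$

This is the maximum principle. It requires no assumption on the number of electrons or on the uniformity of the state.

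**(iii) Lower bound.**

The function $\Phi_i$ is antisymmetric in the electrons other than $i$. We apply Eqs. (3.4) and (3.8) with $\xi={\bf x}_i$, integrate over ${\bf x}_i$, and sum over the component of electron $i$. Since $b_i\ge b({\bf x}_i)$,

$$(\Phi_i,\sigma({\bf x}_i)^{n+1}\Phi_i)\le C(\|\Phi_i\|^2+E_i), \tag{3.9}$$

$$(\Phi_i,(b_*-b_i)_+\Phi_i)\le C\epsilon\|\Phi_i\|^2+C_\epsilon R^{-2}E_i. \tag{3.10}$$

Eqs. (3.9) and (A.4) give

$$\|Q_i^{\dagger m}\Phi_i\|^2\le C(T_i+E_i+\|\Phi_i\|^2),\qquad 0\le m\le n. \tag{3.11}$$

Consider first the commutators in Eq. (3.3). For $i\ne j$,

$$[Q_i^n,Q_j^{\dagger n}]=n^2Q_i^{n-1}w_{ij}Q_j^{\dagger\,n-1}+\sum_{k,l<n}Q_j^{\dagger k}\,g_{kl}({\bf x}_i-{\bf x}_j)\,Q_i^l,\qquad |g_{kl}|\le\frac CRw. \tag{3.12}$$

To verify this, move every $Q_j^\dagger$ to the left and every $Q_i$ to the right, both in the commutator and in the first term on the right. Each step either replaces a pair $Q_i,Q_j^\dagger$ by $w_{ij}$ or differentiates a factor $w_{ij}$. Both expressions have the leading term $n^2Q_j^{\dagger\,n-1}w_{ij}Q_i^{n-1}$. Every other term contains a derivative of $w$ or at least two factors $w$, so Eq. (2.3) gives the bound on $g_{kl}$.

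The matrix $(w_{ij})$, with the diagonal $w(0)$ included, is positive semidefinite. So the first term of Eq. (3.12) contributes to Eq. (3.3) at least

$$-n^2w(0)\sum_i\|Q_i^{\dagger\,n-1}\Phi_i\|^2\ge-CR^{-2}(S+W).$$

For the other terms we use the Schwarz inequality, and then Eq. (A.3) in the variable ${\bf x}_j$ with the weight $w_{ij}$. Their contribution is at most

$$\frac CR\sum_{i\ne j}\sum_{k<n}\|w_{ij}^{1/2}Q_j^k\Phi_i\|^2\le\frac CR\sum_i\Big[(\Phi_i,\sigma({\bf x}_i)\Phi_i)+R^{-2}E_i\Big]$$

in absolute value. With Eq. (3.9) we conclude that

$$\|H\psi\|^2\ge S-\frac CR(S+W). \tag{3.13}$$

It remains to bound $S$. Let $0<\delta<b_*/2$. Let $\zeta_i$ be a smooth function of $b_i$ with values in $[0,1]$, equal to $0$ for $b_i\le b_*-2\delta$ and to $1$ for $b_i\ge b_*-\delta$. On its support $\sum_{l\ne i}w_{il}\le1$. By Eq. (2.3), its ${\bf x}_i$-derivatives of orders $1$ to $n$ are therefore at most $C_\delta/R$.

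We apply Eq. (A.5) to $\zeta_i\Phi_i$, commute $\zeta_i$ through $Q_i^{\dagger n}$, and use Eq. (3.11). This gives

$$n!\,(b_*-2\delta)^n\|\zeta_i\Phi_i\|^2\le T_i+\frac{C_\delta}R(T_i+E_i+\|\Phi_i\|^2). \tag{3.14}$$

Since $\zeta_i^2\ge1-(b_*-b_i)_+/\delta$, Eq. (3.10) with $\epsilon=\delta^2$ gives

$$\|\zeta_i\Phi_i\|^2\ge(1-C\delta)\|\Phi_i\|^2-C_\delta R^{-2}E_i. \tag{3.15}$$

Combining the last two inequalities and summing over $i$, we have

$$\Big(1+\frac{C_\delta}R\Big)S\ge\Big(n!\,b_*^n-C\delta-\frac{C_\delta}R\Big)W. \tag{3.16}$$

We choose first $\delta$ small and then $R$ large. Eqs. (3.13) and (3.16) give

$$\|H\psi\|^2\ge(1-\epsilon_0)\,n!\,b_*^n\,(\psi,H\psi).$$

No constant depends on $N$, $L$ or the boundary condition. Taking $\psi$ to be an eigenfunction proves Eq. (3.1).

**(iv) Upper bound for $n=1$.**

Let $\psi_0$ be a normalized ground state at $\nu=p/(qp+1)$, and let brackets now refer to $\psi_0$. We use the density waves $\psi=\sum_je^{i{\bf k}\cdot{\bf x}_j}\psi_0$, as in the single-mode approximation [20].

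For ${\bf k}\ne0$, $\Phi_j$ is a nonzero constant times $e^{i{\bf k}\cdot{\bf x}_j}\psi_0$. Eq. (3.3) and $H^2\ge\Delta H$ then give

$$\Delta\le\Omega({\bf k})\equiv\frac{{\bf k}^2}2+\frac1N\Big\langle\sum_ib_i+\sum_{i\ne j}w_{ij}\cos{\bf k}\cdot({\bf x}_i-{\bf x}_j)\Big\rangle. \tag{3.17}$$

Note that $\Omega(0)=1$. The Fourier coefficients of $w$ are nonnegative, so $\sum_{i,j}w_{ij}\ge2\pi qN^2/L^2=N\theta$. Hence

$$\frac1N\sum_ib_i\le b_*+w(0).$$

Let $\tilde\eta$ be the periodized function $\eta$ with $R$ replaced by $\sqrt R$. The Fourier coefficients of $\tilde\eta/\tilde\eta(0)$ form a probability distribution in ${\bf k}$, over which we average $\Omega({\bf k})$. The point ${\bf k}=0$ has probability at most $C/R$, and the mean of ${\bf k}^2$ is at most $C/R$.

The mean of $w_{ij}\cos{\bf k}\cdot({\bf x}_i-{\bf x}_j)$ is at most $(C/R)\,\tilde\eta({\bf x}_i-{\bf x}_j)$. Now use Eq. (3.6) with $G=\tilde\eta(\cdot-{\bf x}_i)$, $h=1$, ${\cal E}=0$ and a fixed small $\epsilon$. It gives $\langle\sum'\tilde\eta({\bf x}_i-{\bf x}_j)\rangle\le C$. Therefore $(1-C/R)\Delta\le b_*+C/R$. This proves Eq. (3.2) and completes the proof of the theorem.

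## 4. Comparison with earlier results

For $q=2$, $n=1$ and $s=p$, the theorem gives, in ordinary units and uniformly in the size of the system,

$$\lim_{R\to\infty}\Delta=\frac{\hbar eB}m\,\frac1{2p+1}=\frac{2\hbar eB}m\,\Big|\nu-\frac12\Big|. \tag{4.1}$$

This has the form of the gap formula (3.26) of Ref. [1], with $m^*=m/2$. There it is the level spacing of an approximate one-body Hamiltonian. Here it is the gap of an interacting many-body Hamiltonian.

The proportionality between the dynamical flux and the filling factor, which is postulated in Ref. [1], can be derived in the present model. At $\nu=p/(qp+1)$ the spatial average of $b$ equals $b_*$ in every configuration. Hence Eq. (3.8) gives, in every ground state,

$$\frac1{L^2}\int\big\langle|\sigma(\xi)-q\nu|\big\rangle\,d\xi\le C\epsilon. \tag{4.2}$$

The state is also incompressible. Let $E_0(N)$ be the ground state energy at fixed $N_\phi$, and let $N/N_\phi=p/(qp+1)$. Section 2 shows that $E_0(N-1)=E_0(N)=0$, and that there is no zero mode with $N+1$ electrons. Since Eq. (3.1) holds for every particle number,

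$$E_0(N+1)+E_0(N-1)-2E_0(N)\ge(1-\epsilon_0)\,n!\,b_*^n. \tag{4.3}$$

The gap theorems of Refs. [5–8] concern particular Laughlin and Moore–Read states and give lower bounds. Eq. (3.1) covers every Laughlin fraction $1/(q+1)$, the series $2/5,3/7,4/9,\dots$, and the corresponding series for every even $q$. For $n=1$ the bound is asymptotically exact.

The Hamiltonians differ, however. Those of Refs. [1, 5–8] are projected on the lowest Landau level, whereas Eq. (2.5) mixes Landau levels and has velocity-dependent interactions. Our theorem does not imply a gap for the Coulomb interaction or for the Hamiltonians of Ref. [9]. For this reason we make no comparison with measured gaps.

## 5. Summary

We formulated a flux state with a short-range Hamiltonian and proved that it has an energy gap in the thermodynamic limit at every filling $\nu=p/(qp+1)$. The gap is at least the mean field value, up to a relative error that vanishes as the flux is spread out. The ground states are known exactly. Their degeneracy is $qp+1$ and their Hall conductance is $\nu e^2/h$. The fluctuations are controlled by the Pauli principle and by a maximum principle for the effective field.

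The radius $R_0$ depends on $n,s,q$, and we have not estimated it. For spin-polarized electrons with $p\ge2$ the kinetic energy has order $2p$. The series $p/(qp-1)$, in which the effective field is reversed, is not covered.

## APPENDIX A

We collect one-body estimates. All electrons except one are held fixed, and $Q$ acts on the remaining one. Thus $[Q,Q^\dagger]=b\le1$. Put $\lambda=2-b\ge1$, so that $|\nabla\lambda|\le\lambda$ by Eq. (2.3). For smooth $v$,

$$\|Q^\dagger v\|^2+\|\lambda^{1/2}v\|^2=\|Qv\|^2+2\|v\|^2. \tag{A.1}$$

Let $G>0$ be a smooth weight with $|\nabla G|\le CG$, and write $\|v\|_G=\|G^{1/2}v\|$. Applying Eq. (A.1) to $G^{1/2}v$, we obtain

$$\|Q^\dagger v\|_G+\|\lambda^{1/2}v\|_G\le C(\|Qv\|_G+\|v\|_G),\qquad \|Qv\|_G\le C(\|Q^\dagger v\|_G+\|\lambda^{1/2}v\|_G). \tag{A.2}$$

These inequalities also hold for the weights $G\lambda^k$ with $0\le k\le n$.

Put $a_m=\|Q^mv\|_G$. For $0<m<n$, the first inequality of Eq. (A.2) gives

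$$a_m^2=(Q^{m-1}v,\,Q^\dagger GQ^mv)\le Ca_{m-1}(a_m+a_{m+1}).$$

Hence $a_m\le\delta a_{m+1}+C_\delta a_{m-1}$ for every $\delta>0$. Induction on $m$ gives $a_m\le\delta a_{m+1}+C_\delta a_0$, and therefore $a_m\le C(a_0+a_n)$.

Repeated use of the same inequality, with the weights $G\lambda^k$, gives $\|\lambda^{n/2}v\|_G\le C\sum_{m\le n}a_m$. Thus

$$\|\lambda^{n/2}v\|_G^2+\sum_{m\le n}\|Q^mv\|_G^2\le C\big(\|v\|_G^2+\|Q^nv\|_G^2\big). \tag{A.3}$$

Next put $a'_m=\|\lambda^{(n-m)/2}Q^{\dagger m}v\|$. The second inequality of Eq. (A.2), with the weight $\lambda^{n-m-1}$, gives

$$a_m'^{\,2}=(Q^{\dagger\,m-1}v,\,Q\lambda^{n-m}Q^{\dagger m}v)\le Ca'_{m-1}(a'_m+a'_{m+1}).$$

The same induction yields

$$\|Q^{\dagger m}v\|^2\le C\big(\|\lambda^{n/2}v\|^2+\|Q^{\dagger n}v\|^2\big),\qquad 0\le m\le n. \tag{A.4}$$

Finally, suppose that $b\ge\beta>0$ on the support of $v\ne0$. Let $v_m=Q^{\dagger m}v$ and $\gamma_m=\|v_{m+1}\|^2/\|v_m\|^2$. We have

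$$\|v_{m+1}\|^2\ge\|Qv_m\|^2+\beta\|v_m\|^2,\qquad \|v_m\|^2=(Qv_m,v_{m-1})\le\|Qv_m\|\,\|v_{m-1}\|.$$

So $\gamma_0\ge\beta$ and $\gamma_m\ge\gamma_{m-1}+\beta$, which gives

$$\|Q^{\dagger n}v\|^2\ge n!\,\beta^n\|v\|^2. \tag{A.5}$$

If instead $b\le-\beta$ on the support of $v$, the same argument gives Eq. (A.5) with $Q$ in place of $Q^\dagger$.

## APPENDIX B

We prove Eq. (3.6). The Pauli principle cannot be applied directly, because the field on each electron depends on all the others. We therefore apply it to small groups of electrons, whose own flux is negligible.

Put $\ell=\epsilon^{-(n+1)/2}$ and $M=\lceil\ell^2/\epsilon\rceil$. Throughout, $R$ is large in terms of $\epsilon$. Let ${\cal D}$ be the disk of radius $\ell$ about a point $\xi$. Let $\chi=\chi_0((\cdot-\xi)/\ell)$, where $\chi_0$ is a fixed smooth real function with compact support in the open unit disk and $\int\chi_0^2=1$.

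Take a group $Y$ of at most $M$ electrons $j\ne i$. Let them range over ${\cal D}$, and hold all other electrons fixed, whether inside or outside ${\cal D}$. Define

$$\sigma_Y=\sum_{l\notin Y}w(\cdot-{\bf x}_l),\qquad \beta=1-\sigma_Y(\xi).$$

With norms taken over ${\cal D}^Y$, we claim that

$$\sum_{j\in Y}\|\chi({\bf x}_j)\phi\|^2\le\frac{p\ell^2}{2\pi}(\beta_++\epsilon)\|\phi\|^2+C\sum_{j\in Y}\Big(\epsilon\sum_{m<n}\|Q_j^m\phi\|^2+\epsilon^{-n}\|Q_j^n\phi\|^2\Big). \tag{B.1}$$

*Case $\sigma_Y(\xi)>2$.* Eq. (2.3) gives $b_j\le-1/2$ on ${\cal D}$. By the last statement of Appendix A, $\|\chi\phi\|^2\le2^n\|Q_j^n\chi\phi\|^2$. The derivatives of $\chi$ are $O(1/\ell)$, and $\epsilon^{-n}\ell^{-2}=\epsilon$. Since $2^n\le\epsilon^{-n}$, Eq. (B.1) follows.

*Case $\sigma_Y(\xi)\le2$.* On ${\cal D}$ the field $1-\sigma_Y$ differs from $\beta$ by $O(\ell/R)$, and its derivatives are $O(1/R)$. We pass to the radial gauge about $\xi$ for this field. The same gauge transformation is applied to each member of $Y$, so antisymmetry is preserved.

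The members of $Y$ act on one another through $\nabla V$. Up to a constant, $V$ is the sum of a fixed smooth function of ${\bf x}/R$, the periodic images of $U$, and $q\log|\Theta_1(z/L)/(z/L)|$. All derivatives of $V$ are therefore $O(1/R)$ for $|{\bf x}|\le2\ell\le R/4$.

It follows that $Q_j=Q_\beta+A_j$, where $Q_\beta$ is the operator for the constant field $\beta$ on the plane. The function $A_j$ and its derivatives up to order $n$ are at most $C_\epsilon/R$. For large $R$, therefore,

$$\|Q_\beta^n\chi\phi\|^2\le C\|Q_j^n\phi\|^2+C\ell^{-2}\sum_{m<n}\|Q_j^m\phi\|^2. \tag{B.2}$$

Let ${\cal P}$ be the spectral projection of $Q_\beta^{\dagger n}Q_\beta^n$ on $[0,\epsilon^n)$. Then

$$1\le{\cal P}+\epsilon^{-n}Q_\beta^{\dagger n}Q_\beta^n. \tag{B.3}$$

For $\beta\ne0$, each Landau level has density $|\beta|/2\pi$. There are $n$ levels of zero energy if $\beta>0$ and none if $\beta<0$. The $k$-th positive level has energy at least $(k|\beta|)^n$, so at most $\epsilon/|\beta|$ positive levels lie below $\epsilon^n$. For $\beta=0$, ${\cal P}$ projects on ${\bf k}^2<2\epsilon$.

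In all cases the density of ${\cal P}$ is at most $(n\beta_++\epsilon)/2\pi$ per component. Hence

$${\rm Tr}\,\chi{\cal P}\chi\le\frac{p\ell^2}{2\pi}(\beta_++\epsilon).$$

On antisymmetric functions, $\sum_{j\in Y}(\chi{\cal P}\chi)_j\le{\rm Tr}\,\chi{\cal P}\chi$. Together with Eqs. (B.2) and (B.3), this proves Eq. (B.1).

We multiply Eq. (B.1) by $h_0(\sigma_Y(\xi_0))$, which does not depend on the positions in $Y$. We have $0\le\sigma-\sigma_Y\le CMR^{-2}$. So for large $R$ this factor differs from $h$ by at most $\epsilon$, and $\beta_+\le b_+(\xi)+\epsilon$.

Now divide the configuration space into sectors, according to which electrons $j\ne i$ lie in ${\cal D}$. In a sector with $k$ such electrons, split them by their labels into at most $1+k/M$ groups of size at most $M$. We add the inequalities for these groups and integrate over the sector.

The first term of Eq. (B.1) appears once for each group. Since $b_+\le1$, the groups after the first contribute at most $C\ell^2k/M\le C\epsilon k$, which has the form of the $m=0$ error term. Summing over the sectors, we obtain

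$$\Big\langle h{\sum}'\chi({\bf x}_j)^2\Big\rangle\le\ell^2\Big(\frac p{2\pi}\langle h\,b_+(\xi)\rangle+C\epsilon\Big)+C{\sum}'\int_{{\bf x}_j\in{\cal D}}\Big(\epsilon\sum_{m<n}|Q_j^m\phi|^2+\epsilon^{-n}|Q_j^n\phi|^2\Big). \tag{B.4}$$

Finally we multiply by $G(\xi)/\ell^2$ and integrate over $\xi$. If $r_\epsilon\ge\ell/\epsilon$, then $G/G(\xi)$ lies between $e^{-\epsilon}$ and $e^\epsilon$ on ${\cal D}$. So the left-hand side becomes at least $(1-\epsilon)\langle h\sum'G({\bf x}_j)\rangle$. By Eq. (A.3), the last term becomes at most

$$C\epsilon\Big\langle{\sum}'G({\bf x}_j)\Big\rangle+C_\epsilon(\max G)\,{\cal E}.$$

This gives Eq. (3.6).
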